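\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\rSO}{\mathrm{SO}}
\newcommand{\rSU}{\mathrm{SU}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\centerline{\LARGE \bf $N=2$ Super-Higgs without Flat Directions:}
\bigskip
\centerline{\LARGE \bf Isolated Poincar\'e and de Sitter Vacua}
\vskip 1.5cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct $N=2$ supergravities in which supersymmetry is spontaneously broken,
the vacuum energy vanishes and every physical scalar is massive. The breaking can be
partial, or complete with any two distinct gravitino masses. In the second case the
vacuum can be lifted to a metastable de Sitter vacuum with an arbitrarily small
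cosmological constant.

The models gauge a boost and a rotation of the quaternionic manifold
$\rSU(2,n)/\mathrm{S}(\rU(2)\times\rU(n))$. They show that broken extended
supergravity in flat space need not be of no-scale type. For $n=1$ they also give a
counterexample to the statement that, with one hypermultiplet, partial breaking in
flat space occurs only on $\rSO(4,1)/\rSO(4)$.
\end{abstract}

\vfill\eject

\section{Introduction}

A basic question about spontaneously broken supergravity is whether a vanishing
vacuum energy is compatible with a mass for all the scalar fields. For $N=1$ it is,
at the price of one tuning. For $N>1$ the known models are instead of no-scale type
\cite{cfkn}: the gravitino masses slide along a flat direction of the potential. The
recent review \cite{zw} records this as an empirical property of all known examples,
which still lacks an explanation.

For $N=2$ the prototype is the model of \cite{cgp,fgp}, whose potential vanishes
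identically. Andrianopoli, D'Auria, Ferrara and Lled\'o \cite{adfl} added a second
hypermultiplet and obtained a positive semidefinite potential, with two independent
gravitino masses and with two of the eight physical scalars stabilized. Later work
extended partial breaking to all c-map manifolds \cite{lst,clst} and studied its
$N=0$ deformations \cite{adps,aais}. These constructions gauge axionic shifts, and
they all leave moduli.

Here we show that the moduli can be removed altogether. We consider $n_V$ vector
multiplets and $n$ hypermultiplets with $\sigma$-model
$$\cM=\cM_V\times\cM_Q\,,\qquad
\cM_Q=\frac{\rSU(2,n)}{\rSU(2)\times\rSU(n)\times\rU(1)}\,.$$
For $n=1$, $\cM_Q$ describes the universal hypermultiplet, and for $n=2$ it is the
manifold of \cite{adfl}. In place of two translations we gauge two commuting
\emph{semisimple} isometries, a boost and a rotation. Two scalars are eaten, and we
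call the remaining $2n_V+4n-2$ physical. We obtain the following results, in Planck
units.

\begin{itemize}
\item[(A)] For every $n\geq1$ and $n_V\geq1$ there is a model with an $N=1$
Poincar\'e vacuum in which all the physical scalars are massive.

\item[(B)] Let $n\geq1$, $n_V\geq2$, and choose any numbers
$$0<m_1<m_2\,,\qquad 0\leq V_0\leq m_1m_2\,.$$
There is a model with an $N=0$ vacuum of energy $V_0$ and gravitino masses
$m_1,m_2$, in which every physical scalar has
\begin{equation}
m^2\geq\tfrac12(m_2-m_1)^2 .\label{bound}
\end{equation}
\end{itemize}

The vacua in (A), and those in (B) with $V_0=0$, are isolated up to gauge
transformations, so they are not of no-scale type. For $V_0>0$, (B) gives metastable
de Sitter vacua with $V_0/m_{3/2}^2$ as small as one wishes, whereas the abelian
models of \cite{css1} require $V_0\gtrsim2.17\,m_{3/2}^2$. The case $n=n_V=1$ of (A)
contradicts the uniqueness statement of \cite{adps}. We identify the case missed by
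that argument in Section~\ref{comparison}, where the relation to earlier work is
discussed.

The special K\"ahler manifold $\cM_V$ is a neighbourhood of $z=0$ in the geometry
with prepotential
\begin{equation}
F(X)=-\ii(X^0)^2\left[\tfrac14(1-z^iz^i)+\varphi(z)\right],\qquad z^i=X^i/X^0,
\label{prep}
\end{equation}
where $\varphi=\frac1{3!}\varphi_{ijk}z^iz^jz^k+\frac1{4!}\varphi_{ijkl}z^iz^jz^kz^l$
has real coefficients, which will be given explicitly. The K\"ahler potential is
\begin{equation}
e^{-\cK}=\ii(\bar X^\Lambda F_\Lambda-X^\Lambda\bar F_\Lambda)
=1-|z|^2+2\re\left[2\varphi-(z^i-\bar z^i)\partial_i\varphi\right].
\label{kahler}
\end{equation}
At the origin $\cK=\partial_i\cK=0$, $g_{i\bar\jmath}=\delta_{ij}$ and
$\Gamma^k_{ij}=-\varphi_{ijk}$. In particular the metric is positive near $z=0$ for
every $\varphi$.

\section{Quaternionic manifolds and semisimple isometries}

Let $\langle\,,\rangle$ be a hermitian form on $\C^{2+n}$ with two positive and $n$
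negative directions, antilinear in its first argument. A point of $\cM_Q$ is a
positive two-plane, which we represent by its orthogonal projector $\Pi$. In an
orthonormal basis adapted to $\Pi$, a generator $X\in\mathfrak{u}(2,n)$ takes the form
$$L^{-1}XL=\begin{pmatrix}A_X&B_X\\ B_X^\dagger&A'_X\end{pmatrix},$$
where $L$ is the coset representative and $A_X$, $A'_X$ are antihermitian, of size
$2$ and $n$. The Killing vector $k_X$ is given by the coset part of this matrix, and
the triplet of Killing prepotentials $\vec P_X$ by its $\mathfrak{su}(2)_R$ part:
\begin{equation}
h_{uv}k^u_Xk^v_Y=\re\tr(B_XB_Y^\dagger)\,,\qquad
A_X-\tfrac12\tr A_X=\tfrac\ii2\,\vec P_X\cdot\vec\sigma\,.
\label{norm}
\end{equation}
These are the normalizations of \cite{abc,adfl}, in which the kinetic term is
$h_{uv}\partial q^u\partial q^v$ and $h$ has scalar curvature $-8n(n+2)$. The
overall sign of $\vec P$ will play no role, and multiples of the identity drop out
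of (\ref{norm}).

The potential depends on two bilinear forms. From
$\tr(\Pi X\Pi Y)=\tr(A_XA_Y)$ and $\tr(\Pi XY)=\tr(A_XA_Y+B_XB_Y^\dagger)$ they are
\begin{align}
G(X,Y)&\equiv\vec P_X\cdot\vec P_Y=-2\tr(\Pi X\Pi Y)+\tr(\Pi X)\tr(\Pi Y)\,,
\label{G}\\
H(X,Y)&\equiv2h_{uv}k^u_Xk^v_Y-\vec P_X\cdot\vec P_Y
=2\re\tr(\Pi XY)-\tr(\Pi X)\tr(\Pi Y)\,.\label{H}
\end{align}

Choose a basis $u_+,u_-,u_0,u_r$ ($r=1,\dots,n-1$) whose only non vanishing products
are
$$\langle u_\pm,u_\mp\rangle=\langle u_0,u_0\rangle=1\,,\qquad
\langle u_r,u_r\rangle=-1\,.$$
The projectors on the coordinate directions are
$\pi_\pm=u_\pm\langle u_\mp,\cdot\rangle$ and
$\pi_\perp=-\sum_ru_r\langle u_r,\cdot\rangle$. The commuting generators that we gauge
are
\begin{equation}
X_1=\pi_+-\pi_-\,,\qquad X_2=\ii\,(\pi_++\pi_-+\mu\,\pi_\perp)\,,
\label{gens}
\end{equation}
with $\mu$ a positive integer. They generate $\rSO(1,1)\times\rU(1)$. For $n=1$ the
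term with $\mu$ is absent.

We define real gauge invariant functions $x$, $y$, $|w|^2$ by
\begin{equation}
\omega\equiv\langle u_-,\Pi u_+\rangle=\tfrac12(1-x+\ii y)\,,\qquad
|w|^2=\sum_r\langle u_r,\Pi u_r\rangle\geq0\,.
\end{equation}
Then $\tr(\Pi\pi_+)=\omega$, $\tr(\Pi\pi_-)=\bar\omega$ and
$\tr(\Pi\pi_\perp)=-|w|^2$, so that
\begin{equation}
\tr(\Pi X_1)=\ii y\,,\qquad\tr(\Pi X_2)=\ii\,(1-x-\mu|w|^2)\,.\label{traces}
\end{equation}
Write $G_{ab}=G(X_a,X_b)$ and $H_{ab}=H(X_a,X_b)$, with $a,b=1,2$. Using
$X_1^2=\pi_++\pi_-$, $X_1X_2=\ii X_1$ and $X_2^2=-X_1^2-\mu^2\pi_\perp$ in (\ref{H}),
we find on the whole of $\cM_Q$
\begin{align}
H_{11}&=2(1-x)+y^2\,,\qquad H_{12}=-y\,(1+x+\mu|w|^2)\,,\nonumber\\
H_{22}&=-2(1-x)+2\mu^2|w|^2+(1-x-\mu|w|^2)^2\,.\label{Hall}
\end{align}

To evaluate (\ref{G}) we need $\tr(\Pi\pi_+\Pi\pi_+)=\omega^2$ and
$$s\equiv\tr(\Pi\pi_+\Pi\pi_-)=\langle u_+,\Pi u_+\rangle\langle u_-,\Pi u_-\rangle\,.$$
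Since $u_\pm$ are null, $\Pi$ may be replaced by $1-\Pi$ in both factors. The
Cauchy--Schwarz inequality on the negative definite range of $1-\Pi$ then gives
$4s\geq4|1-\omega|^2=(1+x)^2+y^2$. Hence
\begin{equation}
G_{11}=4s-2(\omega^2+\bar\omega^2)-y^2=4s-(1-x)^2\geq4x+y^2\,.\label{G11}
\end{equation}

The locus $w=0$ consists of the planes contained in the span $\C^{2,1}$ of
$u_\pm,u_0$. It is a copy of $\rSU(2,1)/\rU(2)$. There the two vectors
$(1-\Pi)u_\pm$ are parallel, so (\ref{G11}) is an equality. Moreover
$\tr(\Pi X_2\Pi X_2)=-(\omega^2+\bar\omega^2+2s)$ and
$\tr(\Pi X_1\Pi X_2)=\ii(\omega^2-\bar\omega^2)$. Thus, at $w=0$,
\begin{equation}
G=\begin{pmatrix}4x+y^2&y(1-x)\\ y(1-x)&(1+x)^2\end{pmatrix},\quad
H=\begin{pmatrix}2(1-x)+y^2&-y(1+x)\\ -y(1+x)&x^2-1\end{pmatrix}.
\label{GH}
\end{equation}
The relative normalization in (\ref{norm}) can be checked here. For commuting
isometries the equivariance condition reads
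$2\vec K_{uv}k_1^uk_2^v=\pm\vec P_1\times\vec P_2$, with $\vec K$ the hyperK\"ahler
forms \cite{abc}. In real dimension four its square is $\det(G+H)=\det G$. With
(\ref{GH}) both sides equal $4x[(1+x)^2+y^2]$.

Let us describe the gauge orbits. At $w=0$ we have $\Pi=1+t\langle t,\cdot\rangle$ on
$\C^{2,1}$, where $t=t^+u_++t^-u_-+t^0u_0$ has norm $-1$ and is defined up to a phase.
This gives
$$|t^0|^2=x\,,\qquad2\,t^+\bar t^-=-1-x+\ii y\,,$$
so all values $x\geq0$ and all real $y$ occur. The gauge group acts as
$t^\pm\to e^{\pm\theta_1+\ii\theta_2}t^\pm$. For $x>0$ we fix the phase by $t^0>0$,
and a unique gauge transformation sets $t^+=1$. Each pair $(x,y)$ with $x>0$ therefore
labels one orbit, on which the gauge group is completely broken.

Near such an orbit the physical hyperscalars are $x$, $y$ and $4(n-1)$ real normal
coordinates $w$, whose squared length is $|w|^2$ to leading order. Along a tangent
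vector $B$ the function $\tr(\Pi X)$ varies by $\tr(B^\dagger B_X-B_X^\dagger B)$, so
the gradient of its imaginary part has squared length $4h_{uv}k_X^uk_X^v$. By
(\ref{traces}), the inverse metric in the variables $(y,-x)$ is then $2(G+H)$. At
$y=w=0$ the kinetic term of the physical hyperscalars is
\begin{equation}
\frac{(\partial x)^2}{4x(1+x)}+\frac{(\partial y)^2}{4(1+x)}+|\partial w|^2\,.
\label{kin}
\end{equation}
Finally, the reflection $u_r\to-u_r$ commutes with (\ref{gens}) and sends $w\to-w$.
At $w=0$ the potential is therefore stationary in $w$, and $w$ does not mix with the
other scalars.

\section{Gauging; the scalar potential and its derivatives}

We couple $X_a$ to the vector fields with electric and magnetic charges
$(q_{a\Lambda},p_a^\Lambda)$, $\Lambda=0,\dots,n_V$, given by
\begin{equation}
q_1=g\,(\alpha,\alpha,\varepsilon,0,\dots,0)\,,\qquad
p_2=2g\,(1,-1,0,\dots,0)\,,\qquad p_1=q_2=0\,.\label{charges}
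\end{equation}
The parameters are $g>0$, $\xi\geq1$ and $\varepsilon\geq0$, with
\begin{equation}
\alpha=\sqrt{\xi+\varepsilon^2}\,.
\end{equation}
For $n_V=1$ we set $\varepsilon=0$. Since $q_1\cdot p_2=0$ the charges are mutually
local. A symplectic rotation makes them both electric, and in that basis the model is
a standard abelian gauging. Its potential is \cite{abc}
\begin{equation}
V=\sum_{a,b}\left[4h_{uv}k^u_ak^v_b\,Z_a\bar Z_b+
\left(g^{i\bar\jmath}D_iZ_aD_{\bar\jmath}\bar Z_b-3Z_a\bar Z_b\right)
\vec P_a\cdot\vec P_b\right],
\end{equation}
where $Z_a=e^{\cK/2}(q_{a\Lambda}X^\Lambda-p_a^\Lambda F_\Lambda)$. The $Z_a$ are
symplectic invariants, so we may compute them from (\ref{prep}). We write
\begin{equation}
V=\sum_{a,b}\left(Y_{ab}\,G_{ab}+2\,T_{ab}\,H_{ab}\right),\label{V}
\end{equation}
$$T_{ab}=\re(Z_a\bar Z_b)\,,\qquad
Y_{ab}=\re(g^{i\bar\jmath}D_iZ_aD_{\bar\jmath}\bar Z_b)-T_{ab}\,.$$
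All masses are proportional to $g$, and in the rest of this section we put $g=1$.

At the origin $Z=q_0+\frac\ii2p^0$ and $D_iZ=q_i-\frac\ii2p^i$. Omitting the
vanishing components with $i>2$,
\begin{equation}
Z_1=\alpha\,,\quad Z_2=\ii\,,\qquad D_iZ_1=(\alpha,\varepsilon)\,,\quad
D_iZ_2=(\ii,0)\,.\label{Z0}
\end{equation}
Thus $Y=\mathrm{diag}(\varepsilon^2,0)$ and $T=\mathrm{diag}(\alpha^2,1)$, and
$V|_{z=0}=\varepsilon^2G_{11}+2\alpha^2H_{11}+2H_{22}$. Inserting (\ref{Hall}) and
(\ref{G11}) and completing the square,
\begin{equation}
V|_{z=0}\geq\nu+2\,(x-\xi+\mu|w|^2)^2+\kappa\,y^2+4\mu(\mu+\xi-1)|w|^2\,,
\label{Vhyper}
\end{equation}
with equality if $w=0$ or $\varepsilon=0$. Here
\begin{equation}
\nu=4\varepsilon^2-2(\xi-1)^2\,,\qquad\kappa=2\xi+3\varepsilon^2\,.\label{nu}
\end{equation}
The candidate vacuum is therefore
\begin{equation}
z=0\,,\qquad x=\xi\,,\qquad y=w=0\,,\label{vac}
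\end{equation}
and its energy is $\nu$.

The gravitino masses are the singular values of $\sum_aZ_a\vec P_a\cdot\vec\sigma$
\cite{abc}. At (\ref{vac}) the vectors $\vec P_1$ and $\vec P_2$ are orthogonal, with
lengths $2\sqrt\xi$ and $1+\xi$. After an $\rSU(2)_R$ rotation the matrix is
$2\alpha\sqrt\xi\,\sigma^1+\ii(1+\xi)\sigma^2$, whence
\begin{equation}
m_1=2\alpha\sqrt\xi-(1+\xi)\,,\qquad m_2=2\alpha\sqrt\xi+(1+\xi)\,.\label{gravitini}
\end{equation}

We turn to the dependence on $z$. Put $v_a^i=g^{i\bar\jmath}D_{\bar\jmath}\bar Z_a$.
The identities of special geometry \cite{abc} are
\begin{equation}
D_{\bar\jmath}Z_a=0\,,\quad D_{\bar\jmath}D_iZ_a=g_{i\bar\jmath}Z_a\,,\quad
D_iD_jZ_a=c_{ijk}v_a^k\,,\quad D_{\bar l}\,c_{ijk}=0\,,\label{special}
\end{equation}
where $c_{ijk}=e^{\cK}\partial_i\partial_j\partial_k\varphi$ for the prepotential
(\ref{prep}). Let $d_{ijkl}=D_lc_{ijk}$. Using $\Gamma^k_{ij}=-\varphi_{ijk}$, the
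values of $c$ and $d$ at the origin are related to the coefficients of $\varphi$ by
\begin{equation}
\varphi_{ijk}=c_{ijk}\,,\qquad
\varphi_{ijkl}=d_{ijkl}-c_{ijm}c_{klm}-c_{ikm}c_{jlm}-c_{ilm}c_{jkm}\,.
\label{jets}
\end{equation}
We can thus prescribe $c$ and $d$ at the origin as arbitrary symmetric tensors.

From (\ref{special}) we get $\partial_iY_{ab}=c_{ijk}v_a^jv_b^k$ and
$2\partial_iT_{ab}=\bar Z_aD_iZ_b+\bar Z_bD_iZ_a$. Hence, at every point,
\begin{equation}
\partial_iV=\sum_{a,b}\left(G_{ab}\,c_{ijk}v_a^jv_b^k+2H_{ab}\bar Z_aD_iZ_b\right).
\label{grad}
\end{equation}
At (\ref{vac}) we have $v_1=(\alpha,\varepsilon)$ and $v_2=(-\ii,0)$. The point is
critical if and only if
\begin{equation}
c_{ijk}\gamma^{jk}=r_i\,,\qquad
r_i=2(\xi-1)\left(\xi-1+2\varepsilon^2,\;2\alpha\varepsilon\right),\label{stat}
\end{equation}
where $\gamma^{jk}=\sum_aG_{aa}v_a^jv_a^k$ has the components
\begin{equation}
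\gamma^{11}=4\xi\alpha^2-(1+\xi)^2\,,\qquad\gamma^{12}=4\xi\alpha\varepsilon\,,\qquad
\gamma^{22}=4\xi\varepsilon^2\,.
\end{equation}
The components of $r$ and $\gamma$ with an index larger than $2$ vanish.

Assume that (\ref{stat}) holds, so that ordinary and covariant second derivatives of
$V$ agree. We differentiate (\ref{grad}), using $D_jv_a^k=\delta_j^k\bar Z_a$ and, at
the origin, $D_{\bar\jmath}v_a^k=\overline{c_{jkl}v_a^l}$. It is convenient to
introduce the symmetric matrices
$$C_{ij}=c_{ij1}\,,\qquad\tilde C_{ij}=\alpha\,c_{ij1}+\varepsilon\,c_{ij2}\,.$$
The holomorphic second derivative is
\begin{align}
V_{ij}&=d_{ijkl}\gamma^{kl}+b_{ij}\,,\label{Vij}\\
b_{ij}&=2\sum_a(G_{aa}+H_{aa})\bar Z_a\,c_{ijk}v_a^k
=4(1+\xi)\,\varepsilon\,(\varepsilon\,c_{ij1}+\alpha\,c_{ij2})\,.\nonumber
\end{align}
The hermitian one is
\begin{align}
V_{i\bar\jmath}z^i\bar z^j={}&8\xi\,|\tilde Cz|^2+2(1+\xi)^2|Cz|^2
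+2(\xi^2-1)\left(|z^1|^2+|z|^2\right)\nonumber\\
&-4(\xi-1)\left(|\alpha z^1+\varepsilon z^2|^2+\alpha^2|z|^2\right).\label{Vherm}
\end{align}
Here and below $z^1$, $z^2$ denote components, and $|z|$ is the euclidean norm.

The mixed derivatives follow from (\ref{grad}) and (\ref{GH}). The derivative along
$x$ is
$$V_{xi}=4c_{ijk}v_1^jv_1^k-2(1+\xi)c_{i11}-4(\varepsilon^2,\alpha\varepsilon)_i\,.$$
We eliminate its first term by (\ref{stat}), written as
$4\xi\,c_{ijk}v_1^jv_1^k=r_i+(1+\xi)^2c_{i11}$. The derivative along $y$ is
$$V_{yi}=2(1-\xi)\,\partial_iY_{12}-4(1+\xi)\,\partial_iT_{12}\,,$$
with $\partial_iY_{12}=-\ii\tilde C_{i1}$ and
$\partial_iT_{12}=(0,-\ii\varepsilon/2)$. The result is
\begin{align}
V_{xi}z^i&=-\frac1\xi\left[(\xi^2-1)(Cz)_1+\nu z^1+4\alpha\varepsilon z^2\right],
\label{Vx}\\
V_{yi}z^i&=2\ii\left[(\xi-1)(\tilde Cz)_1+(1+\xi)\,\varepsilon z^2\right].\label{Vy}
\end{align}

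\section{$N=1$ Poincar\'e vacua without moduli}\label{partial}

We first take $\xi=1$ and $\varepsilon=0$, so that $\alpha=1$. Then
$\nu=\gamma=r=0$, and (\ref{vac}) is a critical point of zero energy for every
$\varphi$. By (\ref{gravitini}) the gravitino masses are
\begin{equation}
m_1=0\,,\qquad m_2=4g\,.
\end{equation}
The supersymmetry Ward identity expresses $V\delta^A_B$ as the sum of the squared
gaugino and hyperino shifts minus a multiple of the squared gravitino mass matrix
\cite{abc}. Contracting it with the null vector of the gravitino mass matrix shows
that all the shifts vanish in that direction. Exactly one supersymmetry is unbroken.

This can also be seen directly. At the vacuum all the fermion shifts are built from
the blocks $A$, $B$, $B^\dagger$ of
$$X_1+\ii X_2=-2\,u_-\langle u_+,\cdot\rangle-\mu\,\pi_\perp\,,$$
and the last term does not contribute to them at $w=0$. The condition $x=1$, $y=0$
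means $\omega=0$, so that $\Pi u_-$ and $\Pi u_+$ are orthogonal $\rSU(2)_R$ doublets.
The covector $\langle\Pi u_+,\cdot\rangle$ is then proportional to $\Pi u_-$ with its
index lowered by $\epsilon_{AB}$. Every shift is thus proportional to one and the
same doublet.

Consider now $n_V=1$ and $\varphi=0$. Then
$$Z_2=\ii Z_1\,,\qquad Z_1=g\,\frac{1+z}{\sqrt{1-|z|^2}}\,,\qquad Y_{ab}\equiv0\,.$$
This is $\rSU(1,1)/\rU(1)$ with the degenerate section of \cite{fgp,adfl}. From
(\ref{V}) and (\ref{Hall}) the potential on the whole scalar manifold is
\begin{equation}
V=2g^2\,\frac{|1+z|^2}{1-|z|^2}
\left[(1-x-\mu|w|^2)^2+y^2+2\mu^2|w|^2\right].\label{sos}
\end{equation}
It is positive semidefinite, and on $\cM_Q$ it vanishes on a single gauge orbit. For
$n=2$ the ungauged theory is the one of \cite{adfl}, but all six physical
hyperscalars are now fixed, instead of two. Only $z$ remains flat.

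To lift the vector multiplet scalars as well we take, for any $n_V\geq1$,
\begin{equation}
\varphi=\frac\lambda6\,(z^1)^3+\frac\lambda2\,z^1\sum_{k\geq2}(z^k)^2\,,\qquad
\lambda>0\,,
\end{equation}
so that $C_{ij}=\tilde C_{ij}=\lambda\delta_{ij}$. The expressions (\ref{Vij}),
(\ref{Vx}) and (\ref{Vy}) vanish. By (\ref{Vhyper}) and (\ref{Vherm}) the quadratic
part of the potential is
\begin{equation}
V^{(2)}=g^2\left[2(x-1)^2+2y^2+4\mu^2|w|^2+16\lambda^2|z|^2\right].
\end{equation}
Comparing with the kinetic term (\ref{kin}) at $x=1$, we find
\begin{equation}
m_x=m_y=m_2\,,\qquad m_w=\tfrac12\,\mu\,m_2\,,\qquad m_z=\lambda\,m_2\,.
\end{equation}
Besides the $N=1$ graviton multiplet, the spectrum consists of a massive gravitino
multiplet, $n_V-1$ massless vector multiplets and $n_V+2n-1$ chiral multiplets, all of
them massive. This proves (A).

\section{Complete breaking in flat and de Sitter space}

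We now take $n_V\geq2$ and $\varepsilon>0$. We first match the parameters to given
$m_1,m_2,V_0$ as in (B). We then fix the prepotential, and finally bound the masses.

With $g$ restored, (\ref{gravitini}) requires
\begin{equation}
g=\frac{m_2-m_1}{2(1+\xi)}\,,\qquad g\alpha=\frac{m_1+m_2}{4\sqrt\xi}\,.
\label{match}
\end{equation}
Since $\nu=4\alpha^2-2-2\xi^2$, the condition $V_0=g^2\nu$ becomes
\begin{equation}
V_0=\frac{(m_1+m_2)^2}{4\xi}-\frac{(m_2-m_1)^2\,(1+\xi^2)}{2(1+\xi)^2}\,.
\end{equation}
The right hand side equals $m_1m_2$ at $\xi=1$ and is negative for large $\xi$. Hence
there is a solution $\xi\geq1$ whenever $0\leq V_0\leq m_1m_2$, and $\xi>1$ if
$V_0=0$. Equation (\ref{match}) then gives $g$ and $\alpha$. The quantity
$\varepsilon^2=\alpha^2-\xi$ satisfies $4g^2\varepsilon^2=V_0+2g^2(\xi-1)^2$, so it is
strictly positive, as required. We put $g=1$ again.

Because $\gamma^{22}\neq0$, the stationarity condition (\ref{stat}) is a triangular
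system. For any $\lambda>0$ it is solved by
\begin{equation}
\begin{gathered}
c_{112}=\lambda\,,\qquad c_{1kk}=\lambda\quad(k\geq3)\,,\\
c_{122}=\frac{r_1-2\gamma^{12}\lambda}{\gamma^{22}}\,,\qquad
c_{222}=\frac{r_2-\gamma^{11}\lambda-2\gamma^{12}c_{122}}{\gamma^{22}}\,.
\end{gathered}\label{cubic}
\end{equation}
In the same way we obtain $V_{ij}=0$ in (\ref{Vij}) by choosing
\begin{equation}
\begin{gathered}
d_{1122}=-\frac{b_{11}}{\gamma^{22}}\,,\qquad
d_{1222}=-\frac{b_{12}+2\gamma^{12}d_{1122}}{\gamma^{22}}\,,\\
d_{2222}=-\frac{b_{22}+\gamma^{11}d_{1122}+2\gamma^{12}d_{1222}}{\gamma^{22}}\,,\qquad
d_{22kk}=-\frac{b_{kk}}{\gamma^{22}}\quad(k\geq3)\,.
\end{gathered}\label{quartic}
\end{equation}
There is no sum over $k$, and all components not related to these by symmetry are
zero. Through (\ref{jets}), this determines the prepotential in terms of $\xi$,
$\varepsilon$ and $\lambda$.

The matrix $C$ is the direct sum of
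$\left(\begin{smallmatrix}0&\lambda\\ \lambda&c_{122}\end{smallmatrix}\right)$ and of
$\lambda$ times the identity. The first block has determinant $-\lambda^2$ and norm at
most $\lambda+|c_{122}|$. Therefore
\begin{equation}
|Cz|\geq\ell\,|z|\,,\qquad\ell=\frac{\lambda^2}{\lambda+|c_{122}|}\,.\label{ell}
\end{equation}
Since $c_{122}$ is an affine function of $\lambda$, $\ell\to\infty$ as
$\lambda\to\infty$.

Large $\lambda$ does not by itself guarantee stability, because the mixing terms
(\ref{Vx}) and (\ref{Vy}) grow with $\lambda$ too. With $\hat x=x-\xi$, the quadratic
part of the potential at $w=0$ is
\begin{align}
V^{(2)}&=2\hat x^2+\kappa y^2+2\hat x\re(V_{xi}z^i)+2y\re(V_{yi}z^i)
+V_{i\bar\jmath}z^i\bar z^j\nonumber\\
&\geq\hat x^2+\frac\kappa2\,y^2+V_{i\bar\jmath}z^i\bar z^j-|V_{xi}z^i|^2
-\frac2\kappa\,|V_{yi}z^i|^2\,.\label{schur}
\end{align}
We bound the last three terms in turn. In (\ref{Vherm}) we drop the third term, which
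is non negative, and apply the Cauchy--Schwarz inequality to the fourth:
$$V_{i\bar\jmath}z^i\bar z^j\geq8\xi\,|\tilde Cz|^2+2(1+\xi)^2|Cz|^2
-4(\xi-1)(2\alpha^2+\varepsilon^2)|z|^2\,.$$
In (\ref{Vx}) we use $|A+B|^2\leq\frac32|A|^2+3|B|^2$ and
$0\leq(\xi^2-1)/\xi<1+\xi$:
$$|V_{xi}z^i|^2\leq\frac32(1+\xi)^2|Cz|^2
+\frac3{\xi^2}\left(\nu^2+16\alpha^2\varepsilon^2\right)|z|^2\,.$$
In (\ref{Vy}) we use $|A+B|^2\leq2|A|^2+2|B|^2$, with $\kappa\geq2\xi$ in the first
term and $\kappa\geq3\varepsilon^2$ in the second:
$$\frac2\kappa\,|V_{yi}z^i|^2\leq8\xi\,|\tilde Cz|^2+\frac{16}3(1+\xi)^2|z|^2\,.$$
The terms in $\tilde C$ cancel, and a positive multiple of $|Cz|^2$ is left. Adding
the $w$ directions, which do not mix and are controlled by (\ref{Vhyper}), we arrive
at
\begin{equation}
V^{(2)}\geq\hat x^2+\xi y^2+4\mu(\mu+\xi-1)|w|^2
+\left[\tfrac12(1+\xi)^2\ell^2-R\right]|z|^2\,,\label{final}
\end{equation}
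where
\begin{equation}
R=4(\xi-1)(2\alpha^2+\varepsilon^2)
+\frac3{\xi^2}\left(\nu^2+16\alpha^2\varepsilon^2\right)+\frac{16}3(1+\xi)^2
\end{equation}
does not depend on $\lambda$.

We can therefore choose $\lambda$ and $\mu$ such that
\begin{equation}
\ell^2\geq4+\frac{2R}{(1+\xi)^2}\,,\qquad\mu\geq1+\xi\,.\label{choice}
\end{equation}
Since $4\xi(1+\xi)\geq2(1+\xi)^2$, the bound (\ref{final}) then implies
$$V^{(2)}\geq2(1+\xi)^2\left[\frac{\hat x^2}{4\xi(1+\xi)}+\frac{y^2}{4(1+\xi)}
+|w|^2+|z|^2\right].$$
By (\ref{kahler}) and (\ref{kin}) the bracket is the kinetic metric of the physical
scalars. All their squared masses are thus at least
$2g^2(1+\xi)^2=\frac12(m_2-m_1)^2$. This is (\ref{bound}), and (B) is proved.

As an example take $\xi=3$, $\varepsilon=\sqrt2$, $\alpha=\sqrt5$. Then
$$V_0=0\,,\qquad m_{1,2}=(2\sqrt{15}\mp4)\,g\,,\qquad
c_{122}=1-\sqrt{10}\,\lambda\,,\qquad R=\tfrac{704}3\,.$$
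The first condition in (\ref{choice}) reads $\ell^2\geq100/3$, and it holds for
$\lambda=25$. With two vector multiplets and the universal hypermultiplet, all six
physical scalars then have $m^2\geq32g^2$.

\section{Comparison with no-scale models and no-go results}\label{comparison}

The gauging of \cite{adfl} fits in the same formulae. A translation $X$ of
$\rSU(2,2)$ obeys $X^2=0$, so (\ref{H}) gives $H(X,X)=|\tr(\Pi X)|^2$. In the
coordinates of that paper $|\tr(\Pi X)|=2|e_0e_a|/(e^2)^2$ for the shift of the axion
$b^a$, while $Y=0$ and $T=\frac14e^{\cK}\,\mathrm{diag}(g_1^2,g_2^2)$. Equation
(\ref{V}) becomes
$$V=\frac{2e^{\cK}}{(e^2)^4}\,e_0^2\,(g_1^2e_1^2+g_2^2e_2^2)\,,$$
which is the potential found there, including its coefficient.

In both models a complex combination of the two generators is a rank one matrix
$u\langle u',\cdot\rangle$ made of two null vectors, apart from our term in $\mu$. In
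\cite{adfl} $\langle u',u\rangle=0$ and the generators are nilpotent. A dilatation
rescales them by a common factor, and so rescales $V$ and the gravitino masses. Every
Poincar\'e vacuum then lies on a flat direction. Here $\langle u',u\rangle\neq0$, the
generators have non zero eigenvalues, and no such dilatation exists.

Louis, Smyth and Triendl \cite{lst} gave general conditions for partial breaking and
solved them on c-map manifolds by gauging the Heisenberg algebra. The corresponding
moduli spaces were described in \cite{clst}. For the manifold $\cM_Q$ with $n\geq2$
the hypermultiplet moduli space found there is $\C H^{n-1}\times\C H^{n-1}$, while for
(\ref{gens}) it is a point. That cubic terms in the prepotential give mass to the
vector multiplet scalars is well known \cite{apt,adps,aais}. The new ingredient in
Section~\ref{partial} is the hypermultiplet gauging. The $N=0$ Poincar\'e vacua of
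\cite{adps,aais} use translations of $\rSO(4,1)/\rSO(4)$, and keep the flat direction
just described.

Antoniadis, Derendinger, Petropoulos and Siampos \cite{adps} concluded that, for
$n_V=n=1$, partial breaking in flat space is possible only on $\rSO(4,1)/\rSO(4)$. The
potential (\ref{sos}) with $n=1$ is a counterexample. Their argument uses the
coordinates $(\rho,\eta)$ of Calderbank and Pedersen \cite{cp} on the space of orbits.
In these coordinates the Killing prepotentials are, up to a common factor,
$(0,-\rho,\eta)$ and $(0,0,1)$; see eq.~(3.6) of \cite{adps}. Hence
\begin{equation}
\tau\equiv\eta+\ii\rho=\frac{G_{12}+\ii\sqrt{\det G}}{G_{22}}\,.
\end{equation}
A change of basis of the two Killing vectors acts on $\tau$ by an isometry of the
upper half plane. Inserting (\ref{GH}) and expanding around $x=1$, $y=0$, we find
\begin{align}
\tau&=\frac{y(1-x)+2\ii\sqrt{x\,[(1+x)^2+y^2]}}{(1+x)^2}\nonumber\\
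&=\ii+\frac\ii8\left[y+\ii(x-1)\right]^2+\dots
\end{align}
The map $(x,y)\mapsto\tau$ has a branch point exactly at the $N=1$ vacuum. The metric
is smooth there and the two Killing vectors are independent, but $(\rho,\eta)$ are not
coordinates. The computation of \cite{adps} excludes vacua inside a
Calderbank--Pedersen chart, and our result agrees with that. It does not cover
isolated orbits at which the chart degenerates.

Stable de Sitter vacua of $N=2$ supergravity were first obtained with non abelian
gaugings \cite{ftv}. Further examples, with massless gravitini, are given in
\cite{defm}. Catino, Scrucca and Smyth \cite{css1} obtained abelian examples with one
gauged isometry by adjusting the geometry order by order around a point, and we have
followed their method in (\ref{cubic}) and (\ref{quartic}). Their de Sitter vacua are
metastable only for $V_0\gtrsim2.17\,m_{3/2}^2$, where
$m_{3/2}^2=\frac12(m_1^2+m_2^2)$ in our notation. At $V_0=0$ their lightest scalar is
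at best massless. In \cite{css2} the same authors showed that $V_0\ll m_{3/2}^2$ needs
at least two gauged isometries, and argued that no universal bound on the scalar masses
survives in that case. Result (B) gives explicit models in this regime, with the
minimal number of generators and with a symmetric quaternionic manifold.

\section{Conclusions}

Flat directions are not a necessary feature of spontaneously broken $N=2$ supergravity
in flat space. Once the gauged translations are replaced by a boost and a rotation,
all the hyperscalars are stabilized. A cubic prepotential then gives an isolated $N=1$
vacuum, already with the minimal field content. A quartic one, with a second vector
multiplet, gives isolated $N=0$ vacua with any two distinct gravitino masses and any
vacuum energy between $0$ and $m_1m_2$. For $m_1\ll m_2$ all the scalars are much
heavier than the light gravitino.

These statements are classical. Except for (\ref{sos}), they concern local minima: the
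special geometry is used only near $z=0$, and we have not studied tunnelling. Unlike
in no-scale models, the vanishing of the vacuum energy in (B) is a tuning, namely
$2\varepsilon^2=(\xi-1)^2$.

We have not determined whether one vector multiplet suffices for (B), nor treated the
case $m_1=m_2$. It would also be interesting to know whether the gauging (\ref{gens})
has a string theory origin, and whether isolated Poincar\'e vacua with broken
supersymmetry exist for $N>2$.

\end{document}
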